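\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\tO}{\widetilde O}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{Convergence of correlated ab initio energies of polymers:
finite-size expansion and extrapolation to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The convergence of {\em ab initio} calculations for polymers is analyzed at
the full-configuration-interaction level, with the unscreened Coulomb
interaction and without assuming weak correlation. Both finite oligomers and
blocks of Wannier functions embedded in a frozen Hartree--Fock chain are
treated. Provided that the finite chains keep an excitation gap, and that their
ground states retain a finite overlap when a cell is added, the energy of $n$
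cells is proved to have a complete asymptotic expansion in $1/n$ and $\ln n$.
The $1/n$ term is expressed through the dipole moment per cell. The first
logarithm, of order $n^{-3}\ln n$, is expressed through the dipole moment and
the polarizability. Oligomer energy differences, and the incremental expansion
truncated at a span of $n$ cells, are therefore in error by order $n^{-2}$ for
generic polar chains and $n^{-4}$ for nonpolar ones. Explicit,
system-independent combinations of the same energies are shown to converge with
any prescribed power of $1/n$. Consequences for $[LiH]_\infty$ and
$[Be_2H_4]_\infty$ are discussed.
\end{abstract}
\maketitle

\section{Introduction}

Polymers are the simplest infinite systems to which the wave-function methods
of quantum chemistry can be applied. At the Hartree--Fock (HF) level the
infinite chain is accessible directly~\cite{ladik}. Full configuration
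interaction (FCI), on the other hand, can correlate only a finite number of
cells, at a cost that grows exponentially with this number. The accuracy of a
correlated energy per cell is thus limited by the rate at which finite
calculations approach the infinite chain, and it is desirable both to know this
rate and to increase it.

Abdurahman, Shukla and Dolg~\cite{asd} used two finite schemes. For the lithium
hydride chain they combined FCI in a basis of Wannier functions with Stoll's
incremental expansion~\cite{stoll}. For beryllium hydride they took energy
differences of successive oligomers. In both cases they inferred rapid
convergence from the first few terms. Power series in $1/n$ for oligomer
energies had been proposed on perturbative grounds by Cioslowski and
Lepetit~\cite{cioslowski}, and Weniger and Kirtman~\cite{weniger} applied
sequence transformations, inferring the type of convergence from the data.
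Kudin, Car and Resta~\cite{kudin} traced the slow convergence of oligomer
polarizabilities to electrostatics. Mathematical error estimates exist for
periodic perturbation and coupled-cluster theory~\cite{xing}. For exact ground
states, the closest results are the finite-size bounds of Wang and
Hazzard~\cite{wang} and the range-truncation bounds of Li~\cite{li}. These are
upper bounds with a fixed exponent, for instance $n^{-2}$ up to logarithms for
local observables of a dipolar chain. They require a gapped interpolating path
and a summable interaction, which excludes the Coulomb potential.

In this paper the complete finite-size expansion of the FCI energy is derived
for both schemes of Ref.~\cite{asd}, with charge transfer between cells and the
full Coulomb interaction included. It yields estimates of the energy per cell
whose error decays with any prescribed power of the chain length. To our
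knowledge neither result has been proved before. The proof rests on the fact
that interactions of range beyond $n^{1-\delta}$ form a perturbation of small
{\em total} norm, while the remaining Hamiltonian has a correlation length much
smaller than $n$. The work is analytical, and no new numerical data are
reported.

Section~\ref{methods} describes the Hamiltonian, the two assumptions and the
tools. The expansion and its consequences are derived in
Section~\ref{results}, and Section~\ref{summary} contains a summary.

\section{Applied methods}
\label{methods}

Sections~\ref{ham} and \ref{schemes} define the problem.
Sections~\ref{trunc} and \ref{local} reduce it to lattice sums, which are
evaluated in Section~\ref{sums}. Atomic units are used. The positive constants
$C$ and $\kappa$ are independent of the chain length and may change from line
to line.

\subsection{Hamiltonian in a localized basis}
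\label{ham}

Consider cells $x=1,\dots,n$ at positions $xa\,\mathbf e$, with $|\mathbf e|=1$.
Each cell carries finitely many real spin orbitals $\phi_p$, orthonormal
throughout the chain. The orbitals and their gradients are bounded by
$Ce^{-\kappa|\mathbf r-xa\mathbf e|}$. The inner cells are translates of one
another. The first and last cells may be different, so as to hold terminal
groups or extra virtual orbitals, but up to translation they do not depend on
$n$. With $(\cdot|\cdot)$ denoting the Coulomb integral, let
\begin{equation}
H_n=\sum_I h_I+\tfrac12(\hat\rho|\hat\rho),\qquad
\hat\rho=\sum_x\nu_x-\sum_{pq}\phi_p\phi_q\,c_p^\dagger c_q .
\label{H}
\end{equation}
The products $\phi_p\phi_q$ are summed over spin. The fixed distribution
$\nu_x$ has integer charge $Z_x$ and consists of point nuclei, whose
self-energies are omitted, or of an exponentially bounded density. The index
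$I$ runs over intervals of cells, and $h_I$ is a Hermitian one-electron operator
on $I$ plus a constant, with $\|h_I\|\le Ce^{-\kappa|I|}$. Up to translation,
$h_I$ depends only on the length of $I$ and on the terminal cells it contains.
The net charge of a cell is $q_x=Z_x-\sum_{p\in x}c_p^\dagger c_p$. We work in
the neutral sector $\sum_xq_x=0$, where $H_n$ has the ground state $\Psi_n$ and
energy $E_n$.

Let $\sigma_x$ be a fixed Gaussian of unit charge centered in cell $x$, and let
$P_x=\sum_{y\le x}q_y$ be the charge to the left of the cut between $x$ and
$x+1$. Summation by parts gives
\[
\hat\rho=\sum_xP_x(\sigma_x-\sigma_{x+1})+\sum_x(\nu_x-Z_x\sigma_x)
-\sum_{pq}(\phi_p\phi_q-\delta_{pq}\sigma_{x(p)})c_p^\dagger c_q
=\sum_{x\alpha}O_{x\alpha}\rho_{x\alpha},
\]
where every $\rho_{x\alpha}$ is neutral. Here $O_{x0}=P_x$, to which we assign
the support $\{x\}$. For $\alpha\ne0$, $O_{x\alpha}$ is one of the operators
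$1$, $c_p^\dagger c_p$, $c_p^\dagger c_q+c_q^\dagger c_p$, supported in an
interval $[x,x+\ell_\alpha]$. The {\em type} $\alpha$ records the inner or
terminal orbitals and nuclei involved, and $O_{x\alpha}=0$ where a type does not
occur. The number of types with given $\ell_\alpha$ is bounded. Hence
\begin{equation}
H_n=\sum_Ih_I+\tfrac12\sum_{x\alpha,y\beta}
W_{\alpha\beta}(y-x)\,O_{x\alpha}O_{y\beta},\qquad
W_{\alpha\beta}(y-x)=(\rho_{x\alpha}|\rho_{y\beta}).
\label{HP}
\end{equation}
For $d\ge1$ and any $J$ the multipole expansion reads
\begin{equation}
W_{\alpha\beta}(d)=\sum_{j=3}^J\frac{w^{(j)}_{\alpha\beta}}{d^j}+O(d^{-J-1}),
\qquad
w^{(3)}_{\alpha\beta}=\frac{\bm\mu_\alpha\cdot\bm\mu_\beta
-3(\bm\mu_\alpha\cdot\mathbf e)(\bm\mu_\beta\cdot\mathbf e)}{a^3},
\label{W}
\end{equation}
where $\bm\mu_\alpha$ is the dipole moment of $\rho_{x\alpha}$. Every term of
the dipole--quadrupole coefficient $w^{(4)}_{\alpha\beta}$ contains a factor
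$\bm\mu_\alpha$ or $\bm\mu_\beta$. The bounds on $W_{\alpha\beta}$, on its
coefficients and on the remainders all carry a factor
$e^{-\kappa(\ell_\alpha+\ell_\beta)}$. The norm of $P_x$ grows with $n$, but the
field operators
\begin{equation}
G_{y\beta}=\sum_xW_{0\beta}(y-x)P_x=\sum_x(\sigma_x|\rho_{y\beta})\,q_x,\qquad
|(\sigma_x|\rho_{y\beta})|\le\frac{Ce^{-\kappa\ell_\beta}}{1+|x-y|^2},
\label{field}
\end{equation}
satisfy $\|G_{y\beta}\|\le Ce^{-\kappa\ell_\beta}$.

\subsection{Oligomers and the incremental method}
\label{schemes}

For an {\em oligomer}, $\nu_x$ consists of the nuclei of cell $x$. The $h_I$
contain the kinetic energy and the reordering term
$-\frac12\sum_{pqs}(\phi_p\phi_q|\phi_q\phi_s)c_p^\dagger c_s$, and $E_n$ is the
total energy.

For a {\em block}, the Wannier functions of $n$ consecutive cells are
correlated, together with the virtual orbitals of these cells and of a fixed
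number of neighbors. The rest of the infinite chain stays frozen at the HF
level. Normal ordering with respect to the HF state gives Eq.~(\ref{H}), with
$\nu_x$ the density of the active Wannier functions of cell $x$. The $h_I$
contain the Fock matrix and the Wick contractions, which decay exponentially,
and $E_n$ is the correlation energy of the block.

In both cases the quantity of interest is $E_\infty=\lim E_n/n$, and the usual
approximation to it is
\[
\Delta E_n=E_{n+1}-E_n .
\]
For oligomers this is the finite-cluster formula of Ref.~\cite{asd}. For blocks,
the definition of the increments makes $E_n$ the sum of all increments whose
bodies lie in the block. By translation invariance, $\Delta E_n$ is then the sum
per cell of all increments, of any order, that span at most $n+1$ cells.

The following is assumed for all sufficiently large $n$, with constants
$\gamma,c>0$ and $r$ independent of $n$.
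\begin{itemize}
\item[(G)] In the neutral sector $\Psi_n$ is nondegenerate, with an excitation
gap of at least $\gamma$.
\item[(O)] There is a map $A_n$ with $\|A_n\|\le1$, from the Fock space of the
last $r$ cells of chain $n$ to that of the last $r+1$ cells of chain $n+1$,
which conserves the net charge and satisfies
$|\langle\Psi_{n+1}|A_n\Psi_n\rangle|\ge c$. The same holds with the first cells
in place of the last.
\end{itemize}
For a block the natural $A_n$ appends one cell in its HF state. Condition (O)
excludes, for example, a period doubling, which can make $\Delta E_n$ oscillate.
Neither $\gamma$ nor $c$ has to be large.

\subsection{Separation of the Coulomb tail}
\label{trunc}

Gap-preserving truncations of interaction tails and of electric fields have been
used to prove area laws~\cite{kuwahara,abrahamsen}. We combine the two. The
first step is the standard passage from a gap to a concentration
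bound~\cite{gromov}.

\begin{lemma}\label{conc}
In the state $\Psi_n$, the probability that $P_x$ differs from its mean by more
than $k$ is at most $Ce^{-\kappa k}$.
\end{lemma}

\begin{proof}
Collect the terms of Eq.~(\ref{HP}) with exactly one factor $P$ into products of
$G_{y\beta}$ and $O_{y\beta}$. A term that fails to commute with $P_x$ then
contains an $h_I$ or an $O_{y\beta}$ reaching across the cut. Such terms have
total norm at most $C$ and change $P_x$ by at most two. If $\pi_j$ is the
probability of $P_x=j$, then (G) gives, for real $f$,
\[
\gamma\Var f(P_x)\le\tfrac12\av{[f,[H_n,f]]}
\le C\sum_{|j-j'|\le2}[f(j)-f(j')]^2\pi_j .
\]
The choice $f(j)=j$ yields $\Var P_x\le C$. Thus $u_k=\sum_{j\ge k}\pi_j$ is at
most $\frac12$ once $k$ exceeds the mean by a suitable constant. For such $k$
the indicator function of $j\ge k$ gives
$u_{k+2}\le u_k\le C(u_{k-2}-u_{k+2})$, so that $u_k$ decays geometrically. The
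other tail is treated in the same way.
\end{proof}

Fix $0<\delta\le1/10$, let $N$ be large, and consider $N\le n\le5N$. Put
\[
M=\ln^2N,\qquad R=N^{1-\delta},\qquad D=\lceil N^{1-\delta/2}\rceil,\qquad
t_N=N^{\delta/4}.
\]
A quantity is {\em negligible} if it is $O(N^{-k})$ for every $k$, and $\simeq$
denotes equality up to such a quantity. The symbol $\tO$ allows additional
powers of $\ln N$.

Let $\bar P_x$ be numbers with
$|\bar P_x-\langle\Psi_n|P_x|\Psi_n\rangle|\le C$, and redefine
$O_{x0}=P_x-\bar P_x$. Apart from a constant, this adds to Eq.~(\ref{HP}) the
terms $O_{y\beta}\sum_xW_{0\beta}(y-x)\bar P_x$. Their coefficients are
$O(e^{-\kappa\ell_\beta})$ by Eq.~(\ref{field}). Drop all terms with $|I|>M$ or
$\ell_\alpha>M$, whose total norm is negligible. Then project onto the
determinants with $|P_x-\bar P_x|\le M$ for all $x$. The projection changes
$\Psi_n$ negligibly by Lemma~\ref{conc}, and it lowers no eigenvalue by the
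min--max principle. The resulting operator therefore has ground state
$\simeq\Psi_n$, energy $\simeq E_n$ and gap at least $\gamma-o(1)$. Write it as
$K_n+V_n$, with
\begin{equation}
V_n=\sum_{y-x>R}\sum_{\alpha\beta}W_{\alpha\beta}(y-x)\,O_{x\alpha}O_{y\beta}.
\label{V}
\end{equation}

A number-conserving operator on an interval changes $P_x$ only at the cuts inside
that interval, so its projection involves only these cuts. Projected operators
with disjoint supports therefore still commute, and the projection of their
product is the product of their projections. Every term is supported on $\tO(1)$
cells, and the terms of $K_n$ have diameter at most $2R$. The norms of the terms
meeting a given cell add up to $\tO(1)$ for $K_n$ and to $\tO(R^{-2})$ for
$V_n$. In particular
\begin{equation}
\|V_n\|=\tO(NR^{-2})=\tO(N^{-1+2\delta}).
\label{small}
\end{equation}
Hence $K_n$ has a nondegenerate ground state $\Phi_n$, with energy $E_n^{(0)}$
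and gap at least $\gamma/2$. From now on $\av{\cdot}$ and $\Var$ refer to
$\Phi_n$. We denote by $S$ the inverse of $K_n-E_n^{(0)}$ on the orthogonal
complement of $\Phi_n$, with $S\Phi_n=0$.

For Hermitian $X$ the gap gives
\begin{equation}
\gamma\Var X\le\|[X,[K_n,X]]\| .
\label{var}
\end{equation}
Each commutator with $V_n$ costs a factor $\tO(R^{-2})$ per term of $K_n$, so
$\Var V_n=\tO(N^{-3+4\delta})$. Let $Q=1-|\Phi_n\rangle\langle\Phi_n|$. The
lowest eigenvalue $E'$ of $K_n+V_n$ satisfies the partitioning formula
$E'=E_n^{(0)}+\av{V_n}-\av{V_nS'V_n}$, with eigenvector $\Phi_n-S'V_n\Phi_n$.
Here $S'$ is the inverse of $Q(K_n+V_n-E')Q$ on the range of $Q$, and
$S'=S+O(\|V_n\|)$. With a suitable phase of $\Phi_n$ it follows that
\begin{gather}
E_n=E_n^{(0)}+\av{V_n}-\av{V_nSV_n}+\tO(N^{-4+6\delta}),\qquad
\av{V_nSV_n}=\tO(N^{-3+4\delta}),\label{second}\\
\|\Psi_n-\Phi_n\|=\tO(N^{-3/2+2\delta}).\label{close}
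\end{gather}

\subsection{Insertion of a cell}
\label{local}

We use the Lieb--Robinson and filtering techniques of Refs.~\cite{lr,hk}. All
operators in this subsection have norms bounded by a power of $N$, and
$B(t)=e^{itK_n}Be^{-itK_n}$. For a term $h$ of $K_n$ and $t\ge0$, the
Lieb--Robinson inequality
\[
\|[h(t),B]\|\le\|[h,B]\|+2\|h\|\sum_{h'}\int_0^t\|[h'(s),B]\|\,ds
\]
holds, with $h'$ running over the terms whose supports meet that of $h$. It uses
only the commutativity of disjoint terms. It holds equally for negative times
and for the evolution generated by any subset of the terms. If $h$ and $B$ are
at least $D/20$ apart, iteration bounds the commutator by
$2\|h\|\|B\|\sum_{k\ge D/(50R)}[\tO(|t|)]^k/k!$. This is negligible for
$|t|\le Ct_N$. Duhamel's formula then gives the following.
\begin{itemize}
\item[(L)] For $|t|\le Ct_N$, $B(t)$ changes negligibly if only the terms within
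a distance $D/10$ of the support of $B$ are kept in the evolution.
\end{itemize}

A {\em filter} is a smooth function $f(\omega)=\int\hat f(t)e^{i\omega t}dt$,
supported in $|\omega|\le N^3$, which is bounded together with each of its
derivatives independently of $N$. Since $|\hat f(t)|\le C_kN^3(1+|t|)^{-k}$ for
all $k$, times $|t|>t_N$ contribute negligibly. The spectrum of $K_n-E_n^{(0)}$
lies in $\{0\}\cup[\gamma/2,N^2]$. The projector onto $\Phi_n$ and the powers of
$S$ are therefore filters of this operator. A filter that vanishes for
$\omega\le0$ and equals one on $[\gamma/2,N^2]$ gives
$\av{B'B}-\av{B'}\av B=\int\hat f(t)\av{[B',B(t)]}dt$. Together with (L) this
proves clustering.
\begin{itemize}
\item[(C)] If $B'$ commutes with all operators supported within $D/10$ of the
support of $B$, then $\av{B'B}\simeq\av{B'}\av B$.
\end{itemize}

The next lemma is a form of the principle that local perturbations act
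locally~\cite{lppl}, with (O) replacing the usual gapped path.

\begin{lemma}\label{grow}
Add a cell at one end, keeping $\bar P_x$ at the old cuts and setting it to zero
at the new one. If $B$ is supported at a distance of at least $D/2$ from that
end, then $\av B_{n+1}\simeq\av B_n$.
\end{lemma}

\begin{proof}
We first check that the same $\bar P_x$ are admissible for both chains. At cuts
outside the $r$ end cells, $P_xA_n=A_nP_x$. Inserting this between $\Psi_{n+1}$
and $\Psi_n$ shows that the two means of $P_x$ differ by at most the sum of the
two standard deviations divided by $c$. This is bounded by Lemma~\ref{conc}. At
the remaining cuts $P_x$ itself is bounded. Consequently $A_n$ maps one projected
space into the other, and
$s=\langle\Phi_{n+1}|A_n\Phi_n\rangle$ obeys $|s|\ge c/2$ by Eq.~(\ref{close}).

With the filter of the ground-state projector,
\[
\Phi_{n+1}=s^{-1}\int\hat f(t)\,e^{it(E_n^{(0)}-E_{n+1}^{(0)})}
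\,e^{itK_{n+1}}A_ne^{-itK_n}\,dt\;\Phi_n .
\]
On the direct sum of the two spaces, regard the end cells as a single site.
The terms of $K_n\oplus K_{n+1}$ away from this site are common to both chains
and commute with $A_n$. Thus (L) applies to $A_n$, and
$\Phi_{n+1}\simeq A'\Phi_n$ with $A'$ supported within $D/10$ of the end site.
By (C),
$\av B_{n+1}\simeq\av{A'^\dagger A'B}_n\simeq\av{A'^\dagger A'}_n\av B_n
\simeq\av B_n$.
\end{proof}

\begin{lemma}\label{mean}
The means $\langle\Psi_n|P_x|\Psi_n\rangle$ are bounded uniformly in $x$ and $n$.
\end{lemma}

\begin{proof}
Take $\delta=1/10$, $N=n$ and $\bar P_x=\langle\Psi_n|P_x|\Psi_n\rangle$. By
Lemma~\ref{grow} and Eq.~(\ref{close}), adding a cell changes the mean by
$\tO(n^{-13/10})$ at every cut at least $n/3$ away from the growing end. Given
any cut, shorten the chain one cell at a time, always on the longer side of the
cut, until a fixed length is reached. The estimate applies at every step, and
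the changes are summable.
\end{proof}

From now on we set $\bar P_x=0$, so that the inner terms of $K_n$ are
translation invariant.

\begin{lemma}\label{insert}
Let $B_1,\dots,B_k$ be operators $O_{x\alpha}$ or terms of $K_n$, with leftmost
cells $x_1,\dots,x_k$, and let $|t_i|\le Ct_N$. Arranged in increasing order, the
points $0,x_1,\dots,x_k,n+1$ define spacings $d_0,\dots,d_k$. Fix the ordering
and the kinds of the operators, and let $N\le n\le4N$. Up to a negligible error,
$\av{B_1(t_1)\cdots B_k(t_k)}_n$ factorizes across every spacing $d_i\ge D$ and
depends on the spacings only through the numbers $\min(d_i,D)$.
\end{lemma}

\begin{proof}
Let $d_i\ge D$. By (L) the product is $\simeq B_LB_R$, with commuting factors on
the two sides of this spacing, and by (C) its mean factorizes. Now increase
$d_i$, and hence $n$, by one. For $B_L$ this adds a cell at the distant right
end, and for $B_R$ it adds one at the distant left end. Both means change
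negligibly by Lemma~\ref{grow}. Any two configurations with the same
$\min(d_i,D)$ are connected by $O(N)$ such steps and their inverses, with
lengths between $N$ and $4N+1$.
\end{proof}

\subsection{Lattice sums}
\label{sums}

Let $\theta$ be smooth, with $\theta(u)=0$ for $u\le1$ and $\theta(u)=1$ for
$u\ge2$. The following lemma is proved with the sector decomposition and Mellin
transform familiar from Feynman integrals~\cite{hepp}.

\begin{lemma}\label{lattice}
Fix $k\ge1$, finitely many nonempty sets $I_\lambda\subset\{1,\dots,k\}$, and
positive integers $j_\lambda$. For integers $|s|\le CD$ and
$0\le s_\lambda\le CD$ put
\[
Y(n)=\sum_{d_1+\dots+d_k=n-s}\ \prod_i\theta(d_i/D)
\prod_\lambda\Big(s_\lambda+\sum_{i\in I_\lambda}d_i\Big)^{-j_\lambda}.
\]
For $N\le n\le4N$, and up to any prescribed power of $1/N$, $Y(n)$ is a linear
combination of the functions $n^{-j}\ln^ln$ with $1-k\le j\le J$ and $0\le l<k$.
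The integer $J$ and the constant in the error bound do not depend on $N$, $s$ or
$s_\lambda$.
\end{lemma}

\begin{proof}
As a function of $k-1$ independent variables the summand is smooth and compactly
supported, and each derivative costs a factor $O(1/D)$. By Poisson summation the
sum differs negligibly from the integral. Thus
$Y(n)\simeq D^{k-1-\sum j_\lambda}\,\Xi((n-s)/D)$, where
\[
\Xi(v)=\int\delta\Big(v-\sum_iu_i\Big)f(u)\,du,\qquad
f(u)=\prod_i\theta(u_i)\prod_\lambda
\Big(\frac{s_\lambda}D+\sum_{i\in I_\lambda}u_i\Big)^{-j_\lambda}.
\]
The transform $\widetilde\Xi(z)=\int\Xi(v)v^{-z}dv=\int f(u)(\sum_iu_i)^{-z}du$
converges for $\operatorname{Re}z>k$. Divide the domain into the $k!$ orderings
of the $u_i$. In the sector $1\le u_1\le\dots\le u_k$ substitute
$u_i=1/(t_1\cdots t_i)$, with $t\in(0,1]^k$. Each linear form becomes its largest
$u_i$ times a polynomial in $t$ that is at least one. Each $\theta(u_i)$ is
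smooth on the closed cube. The sector therefore contributes
\begin{equation}
\int_{[0,1]^k}\prod_it_i^{z+e_i}\;f_0(t)\,\psi(t)^{-z}\,dt ,
\label{sector}
\end{equation}
with integers $e_i\ge-k-1$, a smooth function $f_0$, and a polynomial
$1\le\psi\le k$.

Repeated integration by parts in each $t_i$ continues Eq.~(\ref{sector})
meromorphically, with poles of order at most $k$ at the integers $z\le k$. Each
step produces a denominator linear in $z$ and at most one factor of $z$ from
$\psi^{-z}$. The continuation is thus bounded for $|\operatorname{Im}z|\ge1$ in
every vertical strip. Applying $\sum_iu_i\partial_{u_i}=-t_1\partial_{t_1}$ to
$f$ preserves the form (\ref{sector}) and multiplies $\widetilde\Xi$ by $z-k$.
Doing this twice shows that $\widetilde\Xi=O(|z|^{-2})$ in the strips.

We may therefore shift the contour in
$\Xi(v)=(2\pi i)^{-1}\int\widetilde\Xi(z)v^{z-1}dz$ to
$\operatorname{Re}z=\frac12-J$. The residues give the terms $v^{-j}\ln^lv$, and
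the remainder is $O(v^{-J-1/2})$, uniformly for bounded $s_\lambda/D$. Finally
put $v=(n-s)/D$ and expand in $s/n$. Both $1/v$ and $s/n$ are
$O(N^{-\delta/2})$, so a large $J$ gives any prescribed accuracy.
\end{proof}

\section{Calculations and Results}
\label{results}

\subsection{Expansion of the energy}

Let $\hat{\bm\mu}=\int\mathbf r\,\hat\rho=\sum_{x\alpha}\bm\mu_\alpha O_{x\alpha}$
be the dipole operator, and let $\chi_n$ be the static polarizability tensor of
chain $n$. For a block, $\hat{\bm\mu}$ measures the change of the dipole moment
relative to the HF state.

\begin{theorem}\label{main}
Assume {\rm(G)} and {\rm(O)}. Then
$\bm\mu=\lim\langle\Psi_n|\hat{\bm\mu}|\Psi_n\rangle/n$ exists, and for every
$J\ge3$
\begin{equation}
E_n=nE_\infty+c_0+\frac{c_1}n+\frac{c_2}{n^2}+\frac{c_3-b\ln n}{n^3}
+\sum_{j=4}^J\frac{Q_j(\ln n)}{n^j}+o(n^{-J}),
\label{exp}
\end{equation}
where $Q_j$ is a polynomial of degree at most $2j$. With
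$\mathbf g=3(\bm\mu\cdot\mathbf e)\mathbf e-\bm\mu$,
\begin{equation}
c_1=-\frac{\bm\mu\cdot\mathbf g}{2a^3},\qquad
b=\lim_{n\to\infty}\frac{\mathbf g\cdot\chi_n\mathbf g}{n\,a^6}.
\label{coef}
\end{equation}
If $\bm\mu=0$, then $c_1=c_2=b=0$.
\end{theorem}

We first show that an expansion exists. Its leading terms are determined in
Section~\ref{leading}.

Fix $m\ge1$ and choose $\delta$ so that $(m+1)(1-2\delta)>m+\frac12$. By
Eq.~(\ref{small}) the Rayleigh--Schr\"odinger series for $K_n+V_n$ converges.
Its remainder after order $m$ is $O(\|V_n\|^{m+1})=O(N^{-m-1/2})$. The term of
order $m'\ge1$ is a fixed linear combination of means of $m'$ factors $V_n$,
separated by powers of $S$ or by the projector onto $\Phi_n$~\cite{kato}. Write
these operators as filters and insert Eq.~(\ref{V}). The term becomes a sum, over
$2m'$ positions and types, of $m'$ factors $W$ times a kernel. The kernel is a
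time integral of the correlation functions of Lemma~\ref{insert}. The zeroth
order, $\av{K_n}$, is affine in $n$ by the same lemma, up to a negligible error.

For each of the $2m'+1$ spacings insert
$1=\theta(d_i/D)+[1-\theta(d_i/D)]$, and call the spacing long or short
accordingly. Fix the ordering, the types, the set of long spacings and the values
of the short ones. At least one spacing is long, because $D\ll N$. By
Lemma~\ref{insert} the kernel is now a constant. So is every $W$ that spans no
long spacing. For the other factors $W$ the restriction $y-x>R$ holds
automatically, and Eq.~(\ref{W}) expands them with an error of arbitrarily high
order in $1/D$. What remains is a combination of the sums $Y(n)$ with
$k\le2m+1$. The number of choices made and the size of the kernel are bounded by
powers of $N$ that depend only on $m$. Lemma~\ref{lattice} therefore gives
\begin{equation}
E_n=\sum_{j=-2m}^{J'}\sum_{l=0}^{2m}b_{jl}(N)\,n^{-j}\ln^ln+O(N^{-s}),
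\qquad N\le n\le4N,
\label{window}
\end{equation}
with $s=m+\frac12$ and with $J'$ independent of $N$.

It remains to remove the dependence on $N$. Suppose that a combination of these
finitely many functions is $O(N^{-s})$ at the integers of $[2N,4N]$. Rewrite it
in the variable $n/N$ and use the equivalence of norms on a finite-dimensional
space. This shows that its coefficient of $n^{-j}\ln^ln$ is $\tO(N^{j-s})$.
Comparing Eq.~(\ref{window}) for $N$ and $2N$ thus gives
$b_{jl}(2N)-b_{jl}(N)=\tO(N^{j-s})$. Along $N=2^i$, the coefficients with $j<s$
converge to limits $c_{jl}$, with error $\tO(N^{j-s})$. Those with $j>s$ are
$\tO(N^{j-s})$. Hence
\[
E_n=\sum_{j\le m}\ \sum_{l\le2m}c_{jl}\,n^{-j}\ln^ln+\tO(n^{-m-1/2}).
\]
Asymptotic expansions are unique, so the $c_{jl}$ do not depend on $m$ or
$\delta$. The choice $m=j$ gives the degree bound for $Q_j$.

The same comparison proves a fact needed below. If any representation of the form
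(\ref{window}) holds with some $s$, then $b_{jl}(N)\to c_{jl}$ for all $j<s$.

\subsection{Leading coefficients}
\label{leading}

Take $\delta=1/10$ and $N\le n\le4N$. Call a function of $n$ {\em log-free} if,
up to any prescribed power of $1/N$, it is a combination of
$n,1,n^{-1},n^{-2},\dots$, with a number of terms independent of $N$. Let $w(d)$
have an expansion like Eq.~(\ref{W}), and let $\Gamma(d',d'')$ be polynomially
bounded and constant in each argument beyond $CD$. Then, for $|s|\le CD$,
\begin{equation}
\sum_{d'+d+d''=n-s,\ d\ge D}w(d)\,\Gamma(d',d'')\quad\text{is log-free.}
\label{bridge}
\end{equation}
To see this, split $\Gamma$ into a constant, two parts supported near one end,
and a part supported near both ends. Apart from affine terms, these give
$\sum_{d\ge n'}(d-n')w(d)$, $\sum_{d\ge n'}w(d)$ and $w(n')$, respectively, with
$n'=n+O(D)$. All three are log-free by the Euler--Maclaurin formula.

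{\em Dipole moment.} By Lemma~\ref{insert},
\begin{equation}
\av{O_{x\alpha}}\simeq o_\alpha+o^L_\alpha(x)+o^R_\alpha(n+1-x).
\label{profile}
\end{equation}
The three quantities on the right are $\tO(1)$ and independent of $n$, and
$o^{L}$, $o^R$ vanish for arguments beyond $D$. Put
$\bm\mu^{(N)}=\sum_\alpha\bm\mu_\alpha o_\alpha$, and define $\mathbf g^{(N)}$
accordingly. By Eq.~(\ref{close}), the dipole moment of every cell at least $D$
away from the ends equals $\bm\mu^{(N)}+\tO(N^{-13/10})$ in the state $\Psi_n$.
The state $\Psi_n$ does not depend on $N$, so
$\bm\mu^{(N')}-\bm\mu^{(N)}=\tO(N^{-13/10})$ for $N\le N'\le2N$. The $O(D)$ other
cells have bounded dipole moments by Lemma~\ref{mean}. Hence the limit $\bm\mu$
exists, and
\begin{equation}
\bm\mu^{(N)}=\bm\mu+\tO(N^{-13/10}).
\label{mu}
\end{equation}

{\em First order.} By Eq.~(\ref{second}), $E_n^{(0)}+\av{V_n}$ approximates $E_n$
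to within $O(N^{-5/2})$, and so determines all $c_{jl}$ with $j\le2$. By
Lemma~\ref{insert}, $E_n^{(0)}$ and the part of $\av{V_n}$ with $y-x<D$ are
affine in $n$. In the other part the means factorize, and the sum is log-free by
Eq.~(\ref{bridge}). This excludes all logarithms for $j\le2$ and all terms
growing faster than $n$.

Insert Eq.~(\ref{profile}) and put
$\bar W=\sum_{\alpha\beta}o_\alpha W_{\alpha\beta}o_\beta$. Apart from affine
terms, the two bulk parts contribute
\[
\sum_{d\ge n}(d-n)\bar W(d)=\frac{\bar w^{(3)}}{2n}+\frac{\bar w^{(4)}}{6n^2}+\cdots,
\qquad
\bar w^{(3)}=-\frac{\bm\mu^{(N)}\cdot\mathbf g^{(N)}}{a^3},\quad
\bar w^{(4)}=\tO(|\bm\mu^{(N)}|).
\]
An end part combined with a bulk part gives a constant and a series that starts
at $n^{-2}$, with coefficient $\tO(D|\bm\mu^{(N)}|)$. Two parts at the same end
give a constant, and parts at opposite ends give a series starting at $n^{-3}$.
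The limit $N\to\infty$ proves the formula for $c_1$. If $\bm\mu=0$, then
$D|\bm\mu^{(N)}|=\tO(N^{-3/10})$ by Eq.~(\ref{mu}), and so $c_2=0$.

{\em Second order.} By Eq.~(\ref{second}), any logarithm at order $n^{-3}$ must
come from $-\av{V_nSV_n}$. Put $O'=O-\av O$. Up to a constant,
\[
V_n=\sum_{x\alpha}F_{x\alpha}O'_{x\alpha}
+\sum_{y-x>R}\sum_{\alpha\beta}W_{\alpha\beta}(y-x)O'_{x\alpha}O'_{y\beta},\qquad
F_{x\alpha}=\sum_{|y-x|>R}\sum_\beta W_{\alpha\beta}(y-x)\av{O_{y\beta}}.
\]
Equation~(\ref{profile}) gives
$F_{x\alpha}\simeq\bar F_\alpha+F^L_\alpha(x)+F^R_\alpha(n+1-x)$. Here $\bar F$
is the field of an infinite chain with means $o_\beta$. The function $F^L$
accounts for $o^L$ and for the absent cells $y\le0$, and $F^R$ does the same at
the right end. Both are independent of $n$. For $x\gg D$ they have expansions in
inverse powers of $x$ that begin with
\begin{equation}
F^{L,R}_\alpha(x)=\frac{\bm\mu_\alpha\cdot\mathbf g^{(N)}}{2a^3x^2}+\cdots .
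\label{tail}
\end{equation}

The kernels in $\av{V_nSV_n}$ contain two, three or four operators $O'$. Write
$S$ as a filter $f$ and factorize across any spacing $\ge D$ between them. The
kernel is negligible if one $O'$ stands alone on its side, because
$\av{O'(t)}=0$. It is also negligible if the spacing separates the two factors
$V_n$ from each other. In that case the factorized mean does not depend on time,
and $\int\hat f=f(0)=0$. Two kinds of configurations are left.

The first consists of two distant pairs joined by two factors $W$. Their sum is
log-free by Eq.~(\ref{bridge}). The second consists of a single group of diameter
$O(D)$ at a position $x$, multiplied by at most two fields $F$. Its kernel is a
bulk value plus corrections within $O(D)$ of the ends. The end corrections are
log-free, as is seen by expanding the field of the opposite end. The bulk sums
that involve at most one of $F^L$ and $F^R$ are log-free by the Euler--Maclaurin
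formula, since Eq.~(\ref{tail}) has no $1/x$ term.

Only the two bulk sums containing the product $F^LF^R$ remain. Their parts with
$x\le\sqrt{DN}$ or $n-x\le\sqrt{DN}$ are log-free, again by expanding the field
of the opposite end. In the middle range expand both fields, which produces terms
$x^{-i}(n-x)^{-j}$ with $i,j\ge2$. After decomposition into partial fractions,
only the simple poles give logarithms. They have coefficients proportional to
$n^{1-i-j}$, and each of them sums to $\ln n$ plus a log-free function. At order
$n^{-3}$ only
\[
\frac1{x^2(n-x)^2}=\frac1{n^2}\Big[\frac1{x^2}+\frac1{(n-x)^2}\Big]
+\frac2{n^3}\Big[\frac1x+\frac1{n-x}\Big]
\]
contributes a logarithm, namely $4n^{-3}\ln n$. Hence no higher power of $\ln n$
occurs at this order. Put
$X_x=\sum_\alpha\mathbf g^{(N)}\cdot\bm\mu_\alpha O_{x\alpha}$ and
$X=\sum_xX_x$. Equation~(\ref{tail}) then gives, for a cell $x$ in the bulk,
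\begin{equation}
b=\lim_{N\to\infty}\frac2{a^6}\av{X_xSX}.
\label{b}
\end{equation}

To identify this limit take $n=N$. By Eq.~(\ref{var}), a sum of $k$ operators
$X_x$ has variance $\tO(k)$. Thus $\av{XSX}=\tO(N)$, and the cells within $O(D)$
of the ends contribute only $\tO(\sqrt{DN})$ to it. It follows that
$\av{X_xSX}=\av{XSX}/N+o(1)$. Passing from $K_n$ to $K_n+V_n$ changes $S$ by
$O(\|V_n\|)$ and the state according to Eq.~(\ref{close}). It therefore changes
$\av{XSX}$ by $\tO(N^{2\delta})=o(N)$.

Finally, the truncation of Section~\ref{trunc} applies equally to
$H_n-\lambda\,\mathbf g^{(N)}\cdot\hat{\bm\mu}$ with $\lambda=0,\pm N^{-10}$, and
it alters these three energies negligibly. Since $\|\hat{\bm\mu}\|=O(N^2)$, their
second difference quotient equals the second derivative at $\lambda=0$ up to
$O(N^{-10}\|\hat{\bm\mu}\|^3)=o(1)$. Therefore
$2\av{XSX}=\mathbf g^{(N)}\cdot\chi_N\mathbf g^{(N)}+o(N)$. The same argument for
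an arbitrary unit vector shows that $\chi_N=\tO(N)$. By Eq.~(\ref{mu}) we may then
replace $\mathbf g^{(N)}$ by $\mathbf g$, and Eq.~(\ref{b}) becomes the second
formula of Eq.~(\ref{coef}). This completes the proof of Theorem~\ref{main}.\qed

\subsection{Extrapolation to all orders}

Taking differences in Eq.~(\ref{exp}) gives the error of the two standard
schemes:
\begin{align}
\Delta E_n-E_\infty&=\frac{3(\bm\mu\cdot\mathbf e)^2-|\bm\mu|^2}{2a^3n^2}
+O(n^{-3}),\label{polar}\\
\Delta E_n-E_\infty&=-\frac{3c_3}{n^4}+O(n^{-5}\ln^8n)\qquad\text{if }\bm\mu=0.
\label{nonpolar}
\end{align}
The exponent in Eq.~(\ref{nonpolar}) cannot be improved in general. A chain of
neutral, nonoverlapping spherical closed shells without virtual orbitals, whose
terminal cells carry axial dipoles $\pm\mu_0$, has $c_3=2\mu_0^2/a^3$.
Theorem~\ref{main} also shows that a pure power series in $1/n$ is incorrect for
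every polar chain with nonzero polarizability per cell along $\mathbf g$.

The error terms, including the logarithms, can be removed by repeated Richardson
elimination~\cite{sidi}. For a sequence $u_n$ define
\[
(\mathcal R_ju)_n=u_n+\frac nj\,(u_{n+1}-u_n).
\]

\begin{theorem}\label{extra}
Assume {\rm(G)} and {\rm(O)}. Let $k_1=k_2=1$, $k_3=2$, and $k_j=2j+1$ for
$j\ge4$. For every $J\ge1$,
\begin{equation}
\big(\mathcal R_{J+1}^{k_J}\cdots\mathcal R_3^{k_2}\mathcal R_2^{k_1}\Delta E\big)_n
=E_\infty+O(n^{-J-2}\ln^{2J+2}n).
\label{rich}
\end{equation}
If $\bm\mu=0$, three consecutive energies already give
\begin{equation}
\Delta E_n+\frac n4(\Delta E_{n+1}-\Delta E_n)=E_\infty+O(n^{-5}\ln^8n).
\label{three}
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, the coefficient of $n^{-j-1}$ in $\Delta E_n-E_\infty$ is a
polynomial in $\ln n$ of degree less than $k_j$. The operator $\mathcal R_j$
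leaves constants unchanged. It maps $n^{-i}\ln^ln$ to
\[
(1-i/j)\,n^{-i}\ln^ln+(l/j)\,n^{-i}\ln^{l-1}n
\]
plus higher powers of $1/n$ with logarithms of degree at most $l$. Since the $k_j$
are nondecreasing, the degree bounds are preserved. Each application of
$\mathcal R_{j+1}$ lowers the degree at order $n^{-j-1}$ by one, so $k_j$
applications remove this order. A remainder grows by at most a factor $O(n)$ per
application. This is harmless because Eq.~(\ref{exp}) may be carried to any order
beforehand. Equation~(\ref{three}) follows in the same way from $c_1=c_2=b=0$.
\end{proof}

The left side of Eq.~(\ref{rich}) involves a fixed number of consecutive chain
lengths and no property of the polymer. For an accuracy $\epsilon\to0$, the length
that must be correlated drops from order $\epsilon^{-1/2}$ or $\epsilon^{-1/4}$ to
$O(\epsilon^{-\eta})$ for any $\eta>0$. The price is that each $\mathcal R_j$
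amplifies numerical errors in the input by a factor $O(n)$. The rates are
collected in Table~\ref{t1}.

\subsection{Wide-gap chains}

We now check that (G) and (O) hold for a nontrivial family, by the method of
Kirkwood and Thomas and its later extensions~\cite{kt}. Let $\Omega$ be a
determinant with $Z_x$ occupied orbitals in each cell, chosen alike in equivalent
cells. Let $\hat N_v$ count the electrons in the other orbitals.

\begin{proposition}
For any Hamiltonians of the form (\ref{H}) there is a $\Lambda_0$, independent of
$n$, such that $H=H_n+\Lambda\hat N_v$ satisfies {\rm(G)} and {\rm(O)} for all
$\Lambda\ge\Lambda_0$.
\end{proposition}

\begin{proof}
The constants in this proof do not depend on $\Lambda$. Let $\tau_\eta$ be the
commuting excitation operators, of rank $|\eta|\ge1$, and let
$T=\sum t_\eta\tau_\eta$. Say that $\eta$ spans $x$ if $x$ lies in the smallest
interval containing its cells. Let $\|\cdot\|_1$ be the sum of the absolute values
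of the coefficients, and put
\[
\|T\|_*=\max_x\sum_{\eta\text{ spans }x}|\eta||t_\eta| .
\]
The $P_xP_y$ terms of Eq.~(\ref{HP}) add up to
$U=\frac12(\sum q_x\sigma_x|\sum q_y\sigma_y)\ge0$, which is diagonal in the
determinants. With $L=\Lambda\hat N_v+U$ one has
$e^{-T}He^T\Omega=LT\Omega+\mathcal F(T)$, where
\[
\mathcal F(T)=\tfrac12\sum_{xy}W_{00}(y-x)[P_x,T][P_y,T]\,\Omega
+e^{-T}(H_n-U)e^T\Omega .
\]
Let $\|T\|_*\le2$. If $B$ is $P_x$, $c_p$ or $c_p^\dagger$, then
$e^{-T}Be^T=B+[B,T]$ and $\|[B,T]\|_1\le2$. The transformed fermion operators are
therefore bounded in the norm $\|\cdot\|_1$. By the two forms in
Eq.~(\ref{field}), the transformed $G_{y\beta}$ are bounded by
$Ce^{-\kappa\ell_\beta}$. Moreover, $\tau_\eta$ commutes with all but $2|\eta|$
fermion operators, and $[G_{y\beta},\tau_\eta]$ is $\tau_\eta$ times a number
whose absolute values sum over $y,\beta$ to at most $C|\eta|$. The product rule
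gives
\begin{equation}
\|\mathcal F'(T)\tau_\eta\|_1\le C|\eta| .
\label{jac}
\end{equation}

Next, the part of $\mathcal F(T)$ spanning a given cell $x_0$ has
$\|\cdot\|_1\le C$. Indeed, deleting from $T$ all excitations that span $x_0$
changes $\mathcal F$ by at most $C$, by Eq.~(\ref{jac}). After the deletion, a
term of Eq.~(\ref{HP}) lying on one side of $x_0$ generates excitations only on
that side. The coefficients of the other terms have an absolute sum of at most
$C\sum_d(1+d)^{-2}$. Each of these terms contributes at most $C$ times its
coefficient, because a factor $P_x$ acting on an excitation is absorbed by the
weight $|\eta|$.

Since $L\ge\Lambda|\eta|$ on $\tau_\eta\Omega$, the polynomial map
$T\mapsto-L^{-1}\mathcal F(T)$, with the component along $\Omega$ omitted, is
bounded by $C/\Lambda$ on the complex ball $\|T\|_*\le2$. By Cauchy's estimate it
is a contraction on the unit ball for large $\Lambda$. Its fixed point has
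$\|T\|_*\le C/\Lambda$ and gives an eigenvector $e^T\Omega$ with an eigenvalue
$E$. Modulo $\Omega$, the operator $e^{-T}(H-E)e^T$ equals $L+\mathcal F'(T)$. By
Eq.~(\ref{jac}) and Gershgorin's theorem, all other eigenvalues of $H$ are at
least $E+\Lambda-C$. This proves (G).

For (O), let $\Pi$ fix the last cell of chain $n$, or the last two cells of chain
$n+1$, in the reference occupation. The part of $T$ touching these cells has
operator norm $O(1/\Lambda)$, so $\|\Pi\Psi\|=1-O(1/\Lambda)$ for both chains.
Since $L$ commutes with $\Pi$, we have $\|[H,\Pi]\|\le C$. The mean energy of
$\Pi\Psi$ therefore exceeds the ground-state energy by at most $C$. Both
projected Hamiltonians act on cells $1,\dots,n-1$, and they differ by at most $C$
in norm. Using $\Pi\Psi_{n+1}$ as a trial state gives $E_n\le E_{n+1}+C$. Let
$A_n$ be $\Pi$ followed by the identification of the two ranges. Then $A_n\Psi_n$
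has mean energy at most $E_{n+1}+C$. As the gap is at least $\Lambda-C$, its
overlap with $\Psi_{n+1}$ is $1-O(1/\Lambda)$. The left end is treated in the
same way.
\end{proof}

\subsection{$[LiH]_\infty$ and $[Be_2H_4]_\infty$}

For the two polymers of Ref.~\cite{asd}, (G) and (O) are physically natural but
have not been verified here. The following statements are conditional on them.
They refer to FCI energies in a basis of the kind described in
Section~\ref{ham}, chosen to respect the symmetry of the finite chain.

A block of the equidistant lithium hydride chain has a center of inversion. Its
nondegenerate ground state has no dipole moment, and so $\bm\mu=0$. The
incremental expansion, ordered by span, then converges according to
Eq.~(\ref{nonpolar}), and Eq.~(\ref{three}) removes the leading error. Free
oligomers $(LiH)_n$ behave differently. If their dipole moment per cell has the
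ionic value $a/2$, the leading error in Eq.~(\ref{polar}) is $1/(4an^2)$. At the
lattice constant $a=3.33$~\AA\ found in Ref.~\cite{asd}, this is about
$0.04/n^2$ Hartree. Embedding in the HF chain thus gains two powers of $n$.

The oligomers $Be_{2n+1}H_{4n+2}$ have two mirror planes containing the axis and a
symmetry that exchanges their ends. Hence $\bm\mu=0$, and Eqs.~(\ref{nonpolar})
and (\ref{three}) apply to their total energies. If $c_3\ne0$, the remaining error
of $\Delta E_n$ is asymptotically $n/4$ times the last change
$|\Delta E_{n+1}-\Delta E_n|$. For long chains this change, the customary test of
convergence, therefore underestimates the error.

\section{Summary}
\label{summary}

For polymers whose finite chains satisfy a gap and an overlap condition, the FCI
energy with unscreened Coulomb interaction has a complete expansion in $1/n$ and
$\ln n$. The first correction and the first logarithm are fixed by the dipole
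moment and the polarizability per cell. This determines the rate of convergence
of oligomer differences and of the incremental expansion ordered by span. Fixed
combinations of the same finite calculations converge with any prescribed power
of $1/n$. Weak correlation is not required, and the two conditions have been
proved for chains with a sufficiently large orbital gap. The results are
asymptotic and refer to a fixed geometry and a finite basis per cell. They do not
say at which length the asymptotic regime sets in for a given material.

\begin{table}[h]
\caption{Order of the error in the energy per cell, for oligomers and for embedded
blocks.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{lll}
Estimate & General chain & $\bm\mu=0$\\
\hline
$E_n/n$ & $n^{-1}$ & $n^{-1}$\\
$\Delta E_n$ & $n^{-2}$ & $n^{-4}$\\
$\mathcal R_3\mathcal R_2\Delta E$ & $n^{-4}\ln n$ & $n^{-4}$\\
$\mathcal R_4\Delta E$ & $n^{-2}$ & $n^{-5}\ln^8n$\\
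Eq.~(\ref{rich}), any $J$ & $n^{-J-2}\ln^{2J+2}n$ & $n^{-J-2}\ln^{2J+2}n$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{ladik} J. J. Ladik, {\em Quantum Theory of Polymers as Solids} (Plenum,
New York, 1988).
\bibitem{asd} A. Abdurahman, A. Shukla, and M. Dolg, {\em Ab initio treatment of
electron correlations in polymers: lithium hydride chain and beryllium hydride
polymer}, arXiv:cond-mat/0002124 (2000).
\bibitem{stoll} H. Stoll, Phys. Rev. B {\bf 46}, 6700 (1992).
\bibitem{cioslowski} J. Cioslowski and M. B. Lepetit, J. Chem. Phys. {\bf 95},
3536 (1991).
\bibitem{weniger} E. J. Weniger and B. Kirtman, Comput. Math. Appl. {\bf 45}, 189
(2003); arXiv:math/0004115.
\bibitem{kudin} K. N. Kudin, R. Car, and R. Resta, J. Chem. Phys. {\bf 122},
134907 (2005).
\bibitem{xing} X. Xing, X. Li, and L. Lin, Math. Comp. {\bf 93}, 679 (2024);
X. Xing and L. Lin, Phys. Rev. X {\bf 14}, 011059 (2024).
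\bibitem{wang} Z. Wang and K. R. A. Hazzard, PRX Quantum {\bf 4}, 020348 (2023);
arXiv:2208.13057.
\bibitem{li} K. Li, {\em Local observable errors from truncating interaction tails
in gapped quantum lattice systems}, arXiv:2608.15576 (2026).
\bibitem{kuwahara} T. Kuwahara and K. Saito, Nat. Commun. {\bf 11}, 4478 (2020);
arXiv:1908.11547.
\bibitem{abrahamsen} N. Abrahamsen, Y. Tong, N. Bao, Y. Su, and N. Wiebe,
{\em Entanglement area law for 1D gauge theories and bosonic systems},
arXiv:2203.16012 (2022).
\bibitem{gromov} M. Gromov and V. D. Milman, Am. J. Math. {\bf 105}, 843 (1983).
\bibitem{lr} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. {\bf 28}, 251
(1972).
\bibitem{hk} M. B. Hastings and T. Koma, Commun. Math. Phys. {\bf 265}, 781
(2006); B. Nachtergaele and R. Sims, {\em ibid.} {\bf 265}, 119 (2006).
\bibitem{lppl} S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun.
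Math. Phys. {\bf 309}, 835 (2012); W. De Roeck and M. Sch\"utz, J. Math. Phys.
{\bf 56}, 061901 (2015).
\bibitem{hepp} K. Hepp, Commun. Math. Phys. {\bf 2}, 301 (1966); M. C. Berg\`ere
and Y.-M. P. Lam, {\em ibid.} {\bf 39}, 1 (1974).
\bibitem{kato} T. Kato, {\em Perturbation Theory for Linear Operators} (Springer,
Berlin, 1966), Chap.~II, Secs.~2 and 3.
\bibitem{sidi} A. Sidi, {\em Practical Extrapolation Methods} (Cambridge
University Press, Cambridge, 2003).
\bibitem{kt} J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. {\bf 88}, 569
(1983); N. Datta and T. Kennedy, J. Stat. Phys. {\bf 108}, 373 (2002);
D. A. Yarotsky, J. Math. Phys. {\bf 45}, 2134 (2004).
\end{thebibliography}
\end{document}
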